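\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,setspace,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}

\title{On the Necessity of Sealed Bids\\ in Gradual Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
\noindent We determine how much a dynamic mechanism can tell agents about each other while keeping truth-telling dominant. On a class of domains that includes object allocation, combinatorial auctions and public decisions, dominance holds if and only if an agent who can still change another's outcome learns nothing else about her. Equivalently, every strategy profile of an agent's opponents acts as a profile of sealed reports. Information structures are arbitrary, and among finite domains of strict preferences the class cannot be enlarged. It follows that every dominant-strategy mechanism for a public decision by an affine maximizer with positive weights is a fixed questionnaire with early stopping. A local form of the principle shows that dominant-strategy Vickrey auctions of two or more distinct items admit no public price discovery, and that the one-shot auction is the only one whose bids can be made public.

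\vspace{0.15in}
\noindent\textbf{Keywords:} strategy-proofness, gradual mechanism, feedback, Vickrey auction, price discovery, affine maximizer
\end{abstract}

\section{Introduction}

A designer who has settled on a strategy-proof rule must still decide how to run it. She can collect sealed reports, or she can question the agents over time and tell them about each other's answers. Such feedback lets an auction discover prices, spares agents from reporting their entire preferences, and makes sincere bidding more frequent in the laboratory \citep{KL}. It also lets an agent's opponents react to what she says.

Suppose two paintings are sold to two bidders with additive values, each by a sealed second-price auction. Truthful bidding is dominant if the auctions are simultaneous. It is not dominant if the first winner is announced before the second auction. Against a rival who bids high for the second painting only after losing the first, a bidder may do better to concede the first. One might hope that a better format would combine feedback with dominance, as the English auction does for a single item.

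\citet{WZ} study this problem for \emph{gradual mechanisms}, in which agents successively refine their reports. They give two exact tests of dominance, each consisting of preference comparisons between pairs of outcomes. They also give a sufficient condition, adapted from \citet{MZ}, under which an agent is exposed to reactions only through a move that settles her outcome. These results tell a designer how to check a given mechanism. They leave open what the mechanisms that pass the check look like, and whether any of them delivers the feedback for which dynamic formats are valued.

We answer the first question with the following \emph{sealed-bid principle}.

\begin{quote}
Truth-telling is dominant exactly when an agent who can still change another's outcome learns nothing else about her. In that case, every strategy profile of an agent's opponents has the same effect on her as some profile of sealed reports.
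\end{quote}

\noindent For public decisions and for public feedback in multi-item Vickrey auctions, the answer to the second question is negative.

Section~\ref{sec:frame} sets out the model, Section~\ref{sec:char} states the characterizations, and Section~\ref{sec:app} applies them. Section~\ref{sec:con} concludes, and all proofs are in the appendix.

\vspace{4mm}
\noindent\textit{Outline of characterizations.}
Fix two agents $i$ and $j$ and the strategies of everyone else. A type of $j$ is \emph{in suspense} if $i$'s remaining answers can take away an option that this type would otherwise obtain. Our \emph{no-news condition} says that $i$ cannot tell apart two types of $j$ that are both in suspense. It involves no comparison of preferences.

The condition is sufficient for dominance on every domain. Theorem~\ref{thm:main} shows that it is necessary on \emph{neighborly} domains, where any two options that can be ranked first in a set can also be ranked first and second. The unrestricted ordinal and quasi-linear domains are neighborly, as are those of single-item, unit-demand and combinatorial auctions. Theorem~\ref{thm:max} shows that the principle fails on every other finite domain of strict preferences.

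\vspace{4mm}
\noindent\textit{Comparison with \citet{PT} and \citet{DRV}.}
The closest earlier results concern mechanisms in which past moves are public. \citet{PT} reduce obviously strategy-proof mechanisms without transfers to millipede games, in which at most one action at each move leaves the mover's outcome open. \citet{Li} obtains personal-clock auctions in a setting with transfers. \citet[Theorem B.4]{DRV} allow simultaneous moves and prove a related structure for dominant-strategy combinatorial auctions with general valuations. They leave private channels between the agents and the center to future research.

The argument by which we pool the types in suspense descends from these papers. Our characterization allows arbitrary information structures, so an agent may hear a summary of several reports or learn about one agent through another. It is necessary and sufficient, treats environments with and without transfers together, and identifies the domains on which it holds.

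\vspace{4mm}
\noindent\textit{Sketch of applications.}
The first application concerns public decisions with transfers. \citet{Rob} showed that strategy-proof rules are affine maximizers. Theorem~\ref{thm:public} describes all of their dominant-strategy extensive forms when the weights are positive. Each agent follows a fixed questionnaire for as long as her answers can matter.

The second concerns the Vickrey--Clarke--Groves (VCG) rule with at least two distinct items. Theorem~\ref{thm:price} shows that public announcements made during a phase of demand queries cannot depend on the bids, except at knife-edge profiles. This holds however the auction continues afterwards, and even for additive valuations. Theorem~\ref{thm:open} shows that if all bids are published, the first real question must ask every bidder for her entire valuation. Both conclusions fail for a single item. Finally, Proposition~\ref{prop:comm} shows that private channels do not remove the exponential communication cost that \citet{DRV} found for gross substitutes, once there are three bidders.

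\vspace{4mm}
\noindent\textit{Other related literature.}
Dynamic Vickrey auctions with price feedback are usually analyzed in ex-post equilibrium \citep{Aus06,MP}. For identical goods, \citet{Aus04} obtains dominance by withholding bid information, and \citet{MNO} show that feedback simplifies the bidders' reasoning although it generally destroys dominance. \citet{GS} show that a single ascending path of item prices may not reveal enough to compute VCG payments. Our obstacle is different, since it persists when the auctioneer may collect complete valuations at the end.

\citet{NS} show that dominance often severely limits what agents can observe. They propose to require optimality only against opponents who behave as if the mechanism were static. By Theorem~\ref{thm:main}, dominance on a neighborly domain means that opponents have no effective way to behave otherwise. This property resembles independence of inputs in cryptography \citep{CGMA}. \citet{RSTWZ} separate dominant-strategy from ex-post communication in a specially constructed domain, and \citet{Qiu} proves lower bounds for approximate efficiency when all messages are public.

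\section{Framework}\label{sec:frame}

\subsection{Environments}

There is a finite set $N$ of $n\ge2$ agents. An outcome specifies a \emph{consequence} in $X_j$ for each agent $j$, such as her assignment and payment. Each type $\theta_j\in\Theta_j$ has a complete and transitive preference $R(\theta_j)$ over $X_j$. A social choice function (SCF) $f$ gives $j$ the consequence $f_j(\theta)$ at the profile $\theta$. Her \emph{menu} against $\theta_{-j}$ is
\[
M_j(\theta_{-j})=\{f_j(\theta_j,\theta_{-j}):\theta_j\in\Theta_j\}.
\]
The SCF is \emph{strategy-proof} if $f_j(\theta)$ is always a best element of $M_j(\theta_{-j})$ for $\theta_j$.

We assume that a set $M\subseteq X_j$ is finite whenever each of its elements is best in $M$ for some type. This holds if $X_j$ is finite. It also holds in \emph{quasi-linear} environments, where $X_j=Y_j\times\R$ with $Y_j$ finite, a type is a valuation on $Y_j$, and $(y,p)$ yields the payoff $\theta_j(y)-p$. There such a set contains at most one payment for each $y$.

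\subsection{Gradual Mechanisms}

We use the mechanisms of \citet{WZ}, but allow infinite type spaces and questions with a single answer. Game forms have perfect recall, bounded depth and no chance moves. Moves may be simultaneous, and every agent is active at the initial history.

For a history $g$, let $\Theta_i(g)$ be agent $i$'s latest action before $g$, or $\Theta_i$ if there is none, and let $\Theta(g)=\prod_i\Theta_i(g)$. By perfect recall, $\Theta_i(g)$ is the same at all histories in an information set $\h$ of $i$. We denote it by $\Theta_i(\h)$.

\begin{definition}
A game form is a \emph{gradual mechanism implementing $f$} if:
\begin{enumerate}
\item at each information set $\h$ of an agent $i$, her actions, called \emph{answers}, form a partition of $\Theta_i(\h)$, called the \emph{question};
\item the outcome at each terminal history $z$ equals $f(\theta)$ for all $\theta\in\Theta(z)$.
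\end{enumerate}
\end{definition}

A \emph{truthful} strategy $s_{\theta_i}$ gives the answer containing $\theta_i$ whenever there is one. If a play passes through $g$ and $\theta_i\in\Theta_i(g)$, then replacing $i$'s strategy by $s_{\theta_i}$ leaves the play up to $g$ unchanged. Let $\X_j(s)$ be $j$'s consequence under the strategy profile $s$.

\begin{definition}
A gradual mechanism is \emph{incentive compatible} if
\[
\X_j(s_{\theta_j},s_{-j})\,R(\theta_j)\,\X_j(s_j,s_{-j})\qquad\text{for all }j,\ \theta_j,\ s_j\text{ and }s_{-j}.
\]
\end{definition}

Any dominant-strategy mechanism with such a game form becomes an incentive compatible gradual mechanism once unused actions are pruned and the rest are labeled by the types that choose them \citep{Li,Mac,WZ}. Our necessary conditions therefore apply to the equilibrium paths of all these mechanisms.

\subsection{Preliminary Results}

Much of the analysis fixes two agents $i\ne j$ and a strategy profile $s_{-i,j}$ of the third parties. We then write $a,b$ for types of $i$ and $\tau,\tau'$ for types of $j$, and set
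\[
c(\tau,a)=\X_j(s_\tau,s_a,s_{-i,j}),\qquad M(a)=\{c(\tau,a):\tau\in\Theta_j\}.
\]
A type $\tau$ \emph{reaches} an information set $\h$ of $i$ if the play under $(s_\tau,s_a,s_{-i,j})$ passes through $\h$ for $a\in\Theta_i(\h)$. The choice of $a$ is immaterial, since all these types give the same answers on the way to $\h$. Two types of $j$ are \emph{separated} by $\h$ if exactly one of them reaches it.

The first lemma records the familiar fact that an informed opponent can choose her continuations independently. Versions of it appear in \citet{RSTWZ}, \citet{DRV} and \citet{WZ}.

\begin{lemma}\label{lem:splice}
In an incentive compatible gradual mechanism, if $\h$ separates $\tau$ and $\tau'$, then $c(\tau,a)\,R(\tau)\,c(\tau',b)$ for all $a,b\in\Theta_i(\h)$.
\end{lemma}

In a quasi-linear environment, let $U(\tau,a)$ be the payoff of $\tau$ from $c(\tau,a)$, and let $\|\cdot\|$ be the maximum norm on valuations.

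\begin{lemma}\label{lem:local}
In an incentive compatible gradual mechanism, $\h$ does not separate $\tau$ and $\tau'$ if $|U(\tau,a)-U(\tau,b)|>2\|\tau-\tau'\|$ for some $a,b\in\Theta_i(\h)$.
\end{lemma}

Thus, if $i$ can still change the payoff of $\tau$, she cannot distinguish $\tau$ from nearby types. This is the local form of the sealed-bid principle, and it holds on every quasi-linear domain.

\section{Characterizations}\label{sec:char}

\subsection{Suspense and Sealed Reports}

Given $i$, $j$ and $s_{-i,j}$, say that $\tau\in\Theta_j$ is \emph{in suspense over} $A\subseteq\Theta_i$ if $c(\tau,a)\notin M(b)$ for some $a,b\in A$. Such a type's consequence varies with $a\in A$. With strict preferences and incentive compatibility the converse holds too, because the better of two different consequences is missing from the set that yields the worse one.

\begin{definition}
A gradual mechanism satisfies the \emph{no-news condition} if, for all $i\neq j$ and all $s_{-i,j}$, no information set $\h$ of $i$ separates two types of $j$ that are both in suspense over $\Theta_i(\h)$.
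\end{definition}

\begin{example}
In a second-price auction with positive real values, suppose that $i$ has said only that her value exceeds $p$, and that the highest bid of the third parties is fixed at $q$. Every value of $j$ above $\max\{p,q\}$ is in suspense, and no value below it is. The condition lets $i$ learn $j$'s exact value when $j$ is sure to lose. It forbids any message that distinguishes two values above $\max\{p,q\}$.
\end{example}

The second property does not mention information sets.

\begin{definition}
A strategy profile $s_{-j}$ \emph{acts as} the reports $\theta_{-j}$ if, for every $\theta_j$, the consequence $\X_j(s_{\theta_j},s_{-j})$ is a best element of $M_j(\theta_{-j})$ for $\theta_j$. A gradual mechanism is \emph{sealed} if, for every $j$, every $s_{-j}$ acts as some $\theta_{-j}$.
\end{definition}

With strict preferences, this says that $\X_j(s_{\theta_j},s_{-j})=f_j(\theta_j,\theta_{-j})$ for all $\theta_j$. The reports $\theta_{-j}$ may depend on $j$, but not on her type or her behavior. Each agent of a sealed mechanism faces only situations that she could face in the direct mechanism.

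\subsection{Neighborly Domains}

\begin{definition}
A type space $\Theta_j$ is \emph{neighborly} if the following holds for every finite $P\subseteq X_j$ and all $x,x'\in P$, possibly equal. If each of $x$ and $x'$ is best in $P$ for some type, then some type strictly prefers both to every other element of $P$.
\end{definition}

The name comes from neighborly polytopes, in which any two vertices span an edge.

\begin{proposition}\label{prop:nb}
Let $Y$ be a finite partially ordered set. The following type spaces are neighborly:
\begin{enumerate}
\item all strict rankings of $X_j=Y$ that extend the partial order;
\item all strictly increasing valuations on $Y$, with quasi-linear preferences on $X_j=Y\times\R$.
\end{enumerate}
\end{proposition}

The first case covers object allocation and school choice. The second covers unrestricted valuations, single-item and unit-demand auctions, and combinatorial auctions with general valuations. Single-peaked preferences over three or more points are not neighborly, because no type ranks the two extremes first and second.

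\subsection{The Sealed-Bid Principle}

\begin{theorem}\label{thm:main}
Let $G$ be a gradual mechanism implementing a strategy-proof SCF, and let every type space be neighborly. The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is incentive compatible;
\item[(b)] $G$ satisfies the no-news condition;
\item[(c)] $G$ is sealed.
\end{enumerate}
The implications (b)$\Rightarrow$(c)$\Rightarrow$(a) hold on every domain.
\end{theorem}

To see why (b) is necessary, suppose that $i$ can tell a type hoping for $x$ from a type hoping for $x'$, and that she can withdraw either option. Consider a type who ranks $x$ and $x'$ above everything else. On whichever side this type falls, $i$ can treat the two sides so that someone gains by crossing over.

For (c), the no-news condition leads all types in suspense along a single sequence of $i$'s information sets. The answers that $i$'s strategy gives along this sequence define a report. A type that leaves the sequence is no longer in suspense, so the report serves for her as well. We then replace the opponents' strategies by reports one at a time.

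For the allocation of objects, the theorem takes the following form.

\begin{corollary}\label{cor:obj}
Let agents have unrestricted strict preferences over their own assignments, and let $f$ be strategy-proof. A gradual mechanism implementing $f$ is incentive compatible if and only if the following holds for all $i\ne j$ and $s_{-i,j}$. Whenever two types of $j$ reach distinct information sets of $i$ that immediately follow the same answer $A$ at the same information set, one of the two types has the same assignment for all $a\in A$.
\end{corollary}

This applies to hierarchical exchange rules \citep{Pap} and to deferred acceptance. The strong reaction-proofness of \citet{WZ} requires $j$'s assignment to be settled on one of the two branches, whatever anyone does next. Corollary~\ref{cor:obj} requires only that $i$ cannot change it, given $j$'s type and the third parties' strategies. With this weakening, the sufficient condition becomes necessary.

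Among finite domains of strict preferences, the scope of Theorem~\ref{thm:main} is exact.

\begin{theorem}\label{thm:max}
Let $\Theta_j$ be a set of strict rankings of a finite set $X_j$ that is not neighborly. There is a strategy-proof SCF for $j$ and one other agent with an incentive compatible gradual mechanism that is not sealed and violates the no-news condition.
\end{theorem}

\section{Applications}\label{sec:app}

\subsection{An Application to Public Decisions}

A decision is chosen from a finite set $Y$ with $|Y|\geq2$. Each agent's consequence is the decision together with her payment. Her type is an arbitrary valuation on $Y$, normalized to zero at a fixed decision. We call a strategy-proof SCF a \emph{positive affine maximizer} if its decision maximizes
\[
\kappa(y)+\sum_{k\in N}\lambda_k\theta_k(y)
\]
for some $\kappa\in\R^Y$ and weights $\lambda_k>0$, with ties broken by a fixed order. Any payments that make it strategy-proof are allowed. All Groves rules with such tie-breaking are examples. By \citet{Rob}, if $|Y|\ge3$ and every decision is sometimes chosen, every strategy-proof SCF has this form, except that some weights may be zero and ties may be broken in other ways.

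An information set $\h$ of agent $i$ is \emph{idle} if $f(\cdot,\theta_{-i})$ is constant on $\Theta_i(\h)$ for every history $g\in\h$ and every $\theta_{-i}\in\Theta_{-i}(g)$. Nothing that she says there can matter.

\begin{definition}
A gradual mechanism is \emph{blind} if, for each agent, each answer at each information set is immediately followed by at most one information set that is not idle.
\end{definition}

In a blind mechanism each agent has a questionnaire, fixed in advance, in which the next question depends only on her own answers. The designer chooses whom to question next and when to stop.

\begin{theorem}\label{thm:public}
A gradual mechanism implementing a positive affine maximizer is incentive compatible if and only if it is blind.
\end{theorem}

The reason is that an agent who can change the decision holds all the others in suspense at once. Theorem~\ref{thm:main} then lets us vary their types one at a time without her noticing. In particular, a designer cannot tell an agent which decisions are still in contention and confine the questions to those, as long as this agent's answers can matter.

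\subsection{An Application to Vickrey Auctions}

A set $O$ of $m\ge2$ distinct items is for sale. Valuations are strictly increasing functions on bundles, with $v(\varnothing)=0$. Let $W(K)$ be the highest welfare attainable by the bidders in $K$. The VCG rule selects an efficient allocation, breaking ties in any way, and leaves bidder $j$ the payoff $W(N)-W(N\setminus j)$.

A non-empty domain $D$ of valuations is \emph{standard} if it contains every strictly increasing function $\lambda v+\ell$ with $v\in D$, $\lambda\geq0$, and $\ell$ additive with coefficients of either sign. The additive, gross substitutes, submodular and general valuations each form a standard domain. Not all of these are neighborly, so we use Lemma~\ref{lem:local}.

\begin{definition}
A \emph{public-feedback auction} is a gradual mechanism for the VCG rule that runs in rounds. In each round all bidders answer simultaneously, and the auctioneer then makes an announcement that depends on the answers so far. A bidder observes only the announcements and her own answers, and these determine her next question. The auction is \emph{open} if each announcement lists all the answers.
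\end{definition}

A question is \emph{coarse} if its answer is determined by the signs of finitely many affine functions of the valuation. Demand queries, at item prices or bundle prices, are coarse. A request for an exact value is not. A profile $\theta$ is \emph{stable through round $t$} if each bidder's answer in round $t$ contains $\theta_i+\ell$ for all sufficiently small additive $\ell$. With coarse questions, stability fails only on finitely many hyperplanes. With demand queries, it holds whenever each demanded bundle is unique.

\begin{theorem}\label{thm:price}
Consider an incentive compatible public-feedback auction on a standard domain, and suppose that all questions in rounds $1,\dots,t$ are coarse. Then the announcements after rounds $1,\dots,t$ are the same at all profiles that are stable through round $t$. The same is true for unit-demand bidders with arbitrary positive item values if $n>m$.
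\end{theorem}

Common prices therefore cannot respond to demand, and aggregate demand cannot be disclosed, in any round of a discrete clock phase. The theorem places no restriction on the direction of prices or on later rounds, which may collect exact valuations. What remains possible is to question each bidder along a path that depends only on her own answers.

The proof shows that a winner's payoff always depends on some rival's exact values. A winner can thus change her valuation freely without changing the announcements, provided she keeps winning. With one item, such changes never alter the losers' valuations. With two, the winner of one item can move to the other and leave her place to a former loser. Repeating this step connects any two profiles.

For open auctions we need no restriction on the questions.

\begin{theorem}\label{thm:open}
In an incentive compatible open auction on a standard domain, the first round in which some question has more than one answer asks every bidder for her entire valuation.
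\end{theorem}

The direct mechanism is thus the only open auction that implements the VCG rule in dominant strategies. There is no analogue of the English auction for two distinct items.\footnote{Both theorems fail for one item. For Theorem~\ref{thm:price}, ask whether each value exceeds $1$, announce whether at least two do, and then collect exact values. A bidder's answer affects the announcement only if exactly one rival says yes. She then loses by saying no and faces a fixed price above $1$ by saying yes, so truth-telling is dominant. For Theorem~\ref{thm:open}, let bidders with values at most $1$ reveal them, publish all answers, and then collect the remaining values.}

Private feedback is less constrained, but it cannot make the auction short. For gross substitutes, the VCG outcome can be computed with polynomial communication \citep{NiSe}, which gives an ex-post implementation. \citet{DRV} show that dominance requires exponential communication when all messages are public. With three bidders, this is true under every information structure.

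\begin{proposition}\label{prop:comm}
Let $n\ge3$, and let the domain consist of the strictly increasing gross substitutes valuations with integer values at most $6m$. Every incentive compatible gradual mechanism for the VCG rule whose questions have at most two answers has a play in which one bidder answers at least $\frac1m\binom{m}{\lfloor m/2\rfloor}-2$ binary questions.
\end{proposition}

The restriction to two answers only serves to count bits. Any question can be split into binary ones without giving further feedback, and this does not affect incentives.

\section{Conclusion}\label{sec:con}

On neighborly domains, a dynamic mechanism keeps truth-telling dominant only by reproducing sealed reports from each agent's point of view. It may stop early, and it may disclose reports that the listener can no longer reward or punish. For public decisions and multi-item Vickrey auctions this leaves little room for feedback. A designer who wants public price discovery must give up either the exact VCG outcome or dominance, for instance in favor of ex-post equilibrium.

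Our results concern mechanisms of bounded depth without chance moves, and the auction theorems concern distinct items and exact efficiency. We do not know how much feedback becomes possible when the designer can randomize privately or accepts a small loss of welfare.

\appendix
\section{Proofs}

\subsection{Proofs for Section \ref{sec:frame}}

\begin{proof}[Proof of Lemma \ref{lem:splice}]
Suppose that $\tau$ reaches $\h$ and $\tau'$ does not. Let $s_i$ agree with $s_a$ at $\h$ and all its successors, and with $s_b$ elsewhere. Since $a$ and $b$ give the same answers on the way to $\h$, the play of $s_i$ against $\tau$ is that of $s_a$. The play of $s_b$ against $\tau'$ avoids $\h$, and by perfect recall it avoids the successors of $\h$. So it is also the play of $s_i$ against $\tau'$. Against $(s_i,s_{-i,j})$, type $\tau$ therefore obtains $c(\tau,a)$ by telling the truth and $c(\tau',b)$ by imitating $\tau'$. Incentive compatibility gives the claim. If instead $\tau'$ reaches $\h$, exchange $a$ and $b$ in the definition of $s_i$.
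\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $\delta=\|\tau-\tau'\|$, and suppose that $\h$ separates $\tau$ and $\tau'$. Lemma~\ref{lem:splice} gives $U(\tau,a)\ge U(\tau',b)-\delta$. Since $\tau'$ can imitate $\tau$ against $s_b$, we also have $U(\tau',b)\ge U(\tau,b)-\delta$. Hence $U(\tau,b)-U(\tau,a)\le2\delta$ for all $a,b\in\Theta_i(\h)$.
\end{proof}

\subsection{Proofs for Section \ref{sec:char}}

\begin{proof}[Proof of Proposition \ref{prop:nb}]
In the first case, $x$ and $x'$ are maximal in $P$. Some extension of the partial order ranks all elements weakly above $x$ or $x'$ ahead of the rest. Only $x$ and $x'$ among those elements belong to $P$.

In the second case, write $x=(y,p)$ and $x'=(y',p')$. Since $x$ is best for some type, every other $(w,r)\in P$ with $w\ge y$ has $r>p$. The same holds for $x'$. Choose $L$ below all payments in $P$. Let $v(w)$ be the largest of $L$, of $p$ if $w\ge y$, and of $p'$ if $w\geq y'$. Then $v$ is weakly increasing. It gives non-negative payoffs to $x$ and $x'$, and negative payoffs to all other elements of $P$. Adding a small strictly increasing function yields the required type. Adding a constant meets any normalization.
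\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{(a)$\Rightarrow$(b).} Fix $i$, $j$, $s_{-i,j}$ and $\h$, and let $A=\Theta_i(\h)$. By incentive compatibility, $c(\tau,a)$ is best in $M(a)$ for $\tau$, so each $M(a)$ is finite. Divide $\Theta_j$ into two \emph{sides} according to whether a type reaches $\h$. Suppose that $\tau^1$ and $\tau^2$ are in suspense over $A$ and lie on opposite sides. For $k=1,2$, choose $a^k,b^k\in A$ with $c(\tau^k,a^k)\notin M(b^k)$. Let $A'=\{a^1,b^1,a^2,b^2\}$ and $P=\bigcup_{a\in A'}M(a)$. Say that a type $\tau$ \emph{obtains} $x$ if $c(\tau,a)=x$ for some $a\in A'$.

\medskip
\noindent\textit{Step 1. For each $k$, type $\tau^k$ obtains some $x^k$ that is best for her in $P$ and is missing from $M(d^k)$ for some $d^k\in A'$.}

If $c(\tau^k,a^k)$ is best for her in $P$, take it as $x^k$ and let $d^k=b^k$. Otherwise choose $a\in A'$ such that $M(a)$ contains one of her best elements of $P$, and let $x^k=c(\tau^k,a)$. She strictly prefers $x^k$ to her best element of $M(a^k)$, so we can take $d^k=a^k$.

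\medskip
\noindent\textit{Step 2. Every type that obtains $x^k$ lies on the side of $\tau^k$.}

By neighborliness, $x^k$ is the unique best element of $P$ for some type $\hat\tau$. She strictly prefers $x^k$ to $c(\hat\tau,d^k)$. By Lemma~\ref{lem:splice}, no type on the side opposite to $\hat\tau$ obtains $x^k$. All types that obtain $x^k$, including $\tau^k$, thus lie on one side. In particular, $x^1\ne x^2$.

\medskip
\noindent\textit{Step 3. A contradiction.}

By neighborliness, some type $\tau$ strictly prefers $x^1$ and $x^2$ to all other elements of $P$. By symmetry, assume that she lies on the side of $\tau^1$. Since $\tau^2$ obtains $x^2$, Lemma~\ref{lem:splice} gives $c(\tau,d^1)\,R(\tau)\,x^2$. As $c(\tau,d^1)\in P\setminus\{x^1\}$, it follows that $c(\tau,d^1)=x^2$. Step 2 then places $\tau$ on the side of $\tau^2$.

\medskip
\textit{(b)$\Rightarrow$(c).} Fix $j$. We use induction on the number of strategies in $s_{-j}$ that are not truthful for any type. If there are none, the claim is strategy-proofness. Otherwise let $s_i$ be such a strategy and keep $s_{-i,j}$ fixed. By the induction hypothesis, $(s_a,s_{-i,j})$ acts as some profile of reports for every $a\in\Theta_i$. In particular, $c(\tau,a)$ is best in $M(a)$ for $\tau$. Let $S(A)$ be the set of types in suspense over $A$. This set shrinks as $A$ shrinks.

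We construct consecutive information sets $\h^1,\h^2,\dots$ of $i$, with $A^k=\Theta_i(\h^k)$, such that all types in $S(A^k)$ reach $\h^k$. Let $\h^1$ be the initial information set. Given $\h^k$, let $A^{k+1}=s_i(\h^k)$, and stop if $S(A^{k+1})$ is empty. Otherwise pick $\tau\in S(A^{k+1})\subseteq S(A^k)$. She reaches $\h^k$, and her consequence varies with $a\in A^{k+1}$. So against $\tau$, agent $i$ moves again after answering $A^{k+1}$. Let $\h^{k+1}$ be the information set of that next move. By the no-news condition, all types in $S(A^{k+1})$ reach it. As depth is bounded, the construction stops at some $\h^r$. Choose $a^*\in A^{r+1}$, and let $(s_{a^*},s_{-i,j})$ act as $\theta_{-j}$.

Now take any $\tau\in\Theta_j$, and let $\h^k$ be the last set in the sequence that she reaches. By construction, $\tau\notin S(A^{k+1})$. The play under $(s_\tau,s_i,s_{-i,j})$ passes through $\h^k$, where $i$ answers $A^{k+1}$. It is therefore also the play of $s_a$ for some $a\in A^{k+1}$, and it gives $j$ the consequence $c(\tau,a)$. Both $a$ and $a^*$ lie in $A^{k+1}$, so
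\[
c(\tau,a)\in M(a^*)\subseteq M_j(\theta_{-j})\qquad\text{and}\qquad c(\tau,a^*)\in M(a).
\]
The second inclusion gives $c(\tau,a)\,R(\tau)\,c(\tau,a^*)$, and $c(\tau,a^*)$ is best in $M_j(\theta_{-j})$ for $\tau$. Hence $c(\tau,a)$ is also a best element of this menu, and $s_{-j}$ acts as $\theta_{-j}$.

\medskip
\textit{(c)$\Rightarrow$(a).} Let $s_{-j}$ act as $\theta_{-j}$. Against $s_{-j}$, any strategy of $j$ produces the same play as the truthful strategy of some type. It thus yields an element of $M_j(\theta_{-j})$, while truth-telling yields a best element.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:obj}]
Suppose that the mechanism is incentive compatible. Either of the two information sets separates the two types. By Theorem~\ref{thm:main}, one type is not in suspense over $A$. As preferences are strict, her assignment is constant on $A$.

Conversely, suppose that the mechanism is not incentive compatible. By Theorem~\ref{thm:main}, some $\h$ is reached by $\tau$ but not by $\tau'$, where both are in suspense over $\Theta_i(\h)$. Among $\h$ and its predecessors, let $\h'$ be the first that $\tau'$ does not reach, and let $A=\Theta_i(\h')\supseteq\Theta_i(\h)$. The assignments of both types vary over $A$. So against $\tau'$, agent $i$ moves again after answering $A$ at the immediate predecessor of $\h'$. She does so at an information set other than $\h'$, and the stated condition fails.
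\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
There are $P\subseteq X_j$ and distinct $x,x'\in P$, each ranked first in $P$ by some type, such that no type ranks them first and second in either order. Let agent $i$ be indifferent among all outcomes and have three types, identified with the sets $P$, $P\setminus\{x\}$ and $P\setminus\{x'\}$. The SCF gives $j$ her best element of $i$'s set, so it is strategy-proof. In the mechanism, $j$ reports her type. Agent $i$ is told whether the reported type ranks $x$ first in $P$, and then reports her own type.

A lie that leaves this message unchanged cannot help $j$. A truthful type gets her first or second choice in $P$, and gets the second only if her first is $x$ or $x'$. A type who ranks $x$ first cannot get $x$ by changing the message, since that would require a type ranking $x'$ first and $x$ second. Likewise, a type who ranks $x'$ first cannot get $x'$ by imitating one who ranks $x$ first. So the mechanism is incentive compatible.

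Let $i$ report $P\setminus\{x\}$ on hearing that $x$ is ranked first, and $P\setminus\{x'\}$ otherwise. Then every type who ranks $x$ or $x'$ first misses her first choice. Each of the three sets contains $x$ or $x'$, so this strategy acts as no report. The mechanism is not sealed, and by Theorem~\ref{thm:main} it violates the no-news condition.
\end{proof}

\subsection{Proofs for Section \ref{sec:app}}

\begin{proof}[Proof of Theorem \ref{thm:public}]
\textit{``If'' part.} In a blind mechanism, a strategy $s_i$ determines a unique maximal sequence of non-idle information sets that starts at the initial one and follows the answers of $s_i$. Choose $\theta^*_i$ in the last of these answers, or in $\Theta_i$ if the sequence is empty. This choice depends on $s_i$ alone, and for a truthful strategy we can choose the true type. We show that the outcome of every profile $s$ is $f(\theta^*)$. Incentive compatibility then follows from strategy-proofness.

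Let the play end at $z$. If agent $i$ meets no idle information set, then $\theta_i^*\in\Theta_i(z)$. Otherwise let $g_i$ be the history at which she first meets one, so that $\theta^*_i\in\Theta_i(g_i)$. Take $\theta\in\Theta(z)$ with $\theta_i=\theta_i^*$ for all agents of the first kind. Replace $\theta_i$ by $\theta^*_i$ for the others, one at a time, starting with the latest $g_i$. When $i$'s turn comes, the profile lies in $\Theta(g_i)$ both before and after the replacement. By idleness, the value of $f$ does not change.

\medskip
\textit{``Only if'' part.} Fix an agent $i$ and a set $A\subseteq\Theta_i$ with at least two elements. Let $Q$ be the set of profiles $\theta_{-i}$ at which $f(\cdot,\theta_{-i})$ is not constant on $A$. We show that an information set $\h$ with $\Theta_i(\h)=A$ is reached under truthful play from all profiles in $Q$ or from none. This suffices, because two distinct non-idle information sets immediately following the answer $A$ at the same information set would then lie on one play.

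Call two profiles \emph{linked} if they differ only in the type of one agent $j$, and both of her types are in suspense over $A$ when the third parties are truthful. By Proposition~\ref{prop:nb} and Theorem~\ref{thm:main}, linked profiles either both reach $\h$ or both do not. It remains to join any two profiles in $Q$ by a chain of links.

Normalize $\kappa$ in the same way as the valuations, and let $\sigma(\theta_{-i})=\kappa+\sum_{k\ne i}\lambda_k\theta_k$. Let $\Sigma$ be the set of values of $\sigma$ at which the decision varies with $a\in A$. It has non-empty interior. Indeed, for distinct $a,b\in A$ there are $y,y'$ with $a(y)-a(y')>b(y)-b(y')$. It is enough that $(\sigma(y')-\sigma(y))/\lambda_i$ lie strictly between these numbers and that all other decisions have much lower values. Fix an interior point $\sigma_0$ of $\Sigma$.

\medskip
\noindent\textit{Step 1. If $\sigma(\theta_{-i})\in\Sigma$, every $j\ne i$ is in suspense.}

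Let $a,b\in A$ lead to different decisions $y,y'$, and suppose that $\theta_j$ is not in suspense. Then $c(\theta_j,a)\in M(b)$ and $c(\theta_j,b)\in M(a)$, so she is indifferent between the two. After any increase in her value of $y$ relative to the other decisions, $c(\theta_j,a)$ is her unique best element of $M(b)$, and $y$ is chosen against $b$. Letting the increase vanish shows that $y$ maximizes the objective at $(b,\theta_{-i})$. In the same way, $y'$ maximizes it at $(a,\theta_{-i})$. This contradicts the use of a fixed order to break ties.

\medskip
\noindent\textit{Step 2. Every profile in $Q$ is linked to a profile with $\sigma=\sigma_0$.}

If the decision varies over $A$, Step 1 puts some $j\neq i$ in suspense. If it does not, then $i$'s payment is constant by strategy-proofness, so the payment of some $j\neq i$ varies. Her menus contain one payment for each decision, so again she is in suspense. Since $\lambda_j>0$, we can change her type to make $\sigma=\sigma_0$. By Step 1, the new type is also in suspense.

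\medskip
\noindent\textit{Step 3. Any two profiles with $\sigma=\sigma_0$ are joined by a chain of links.}

Fix $j\ne i$. Move the types of the third parties from the first profile to the second in small steps, one agent at a time. After each step, adjust $\theta_j$ to restore $\sigma=\sigma_0$. Throughout, $\sigma$ stays in $\Sigma$, so each change is a link by Step 1. The process ends at the second profile, because $\sigma_0$ and the other types determine $\theta_j$.
\end{proof}

In the next two proofs we may assume that every announcement is followed by another round, since appending questions with a single answer does not affect incentives. In the unit-demand case, we regard valuations as additive and allow only allocations that give each bidder at most one item.

\begin{proof}[Proof of Theorem \ref{thm:price}]
Let $\alpha(\theta)$ be the list of announcements after rounds $1,\dots,t$ at the profile $\theta$. Call $\theta$ \emph{regular} if it is stable through round $t$ and no two allocations have the same welfare. Here an allocation may leave items unassigned. A small generic additive perturbation of a stable profile changes no answer through round $t$ and makes the profile regular. So it suffices to show that $\alpha$ is constant on regular profiles. Say that a bidder \emph{wins} if some efficient allocation gives her a non-empty bundle.

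\medskip
\noindent\textit{Claim 1. If $\theta$ is regular and $j$ wins at both $\theta$ and $(\tau,\theta_{-j})$, then $\alpha(\tau,\theta_{-j})=\alpha(\theta)$.}

Let $\Lambda\subseteq D$ be the set of valuations with which $j$ wins against $\theta_{-j}$. It is path-connected. Indeed, adding $s\geq 0$ to the value of every item preserves winning. Once $s$ is large, she wins with $S\mapsto\lambda\tau(S)+s|S|$ for all $\lambda\in[0,1]$.

Let $B=\{\tau:\alpha(\tau,\theta_{-j})=\alpha(\theta)\}$. For $i\ne j$, let $\h_i$ be the information set of $i$ in round $t+1$ at $\theta$. With the third parties truthful, the types that reach $\h_i$ are exactly those in $B$.

Take $\tau\in\Lambda$ and an efficient allocation in which $j$ wins. The efficient allocation without $j$ is unique by regularity, and it assigns every item. (This is where the unit-demand case uses $n>m$.) Hence some $i\ne j$ receives a bundle $S$ in the first allocation and a different bundle $S'$ in the second. Add to $\theta_i$ a small additive $\ell$ with $\ell(S)>\ell(S')$. The change in $W(N)$ is at least $\ell(S)$, and the change in $W(N\setminus j)$ is exactly $\ell(S')$. So the payoff of $\tau$ changes. By stability, $\theta_i+\ell\in\Theta_i(\h_i)$. Lemma~\ref{lem:local} now shows that membership in $B$ is constant near $\tau$. Since $\Lambda$ is connected and $\theta_j\in\Lambda\cap B$, we have $\Lambda\subseteq B$.

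\medskip
\noindent\textit{Claim 2. In Claim 1, if $\tau$ is additive and avoids finitely many hyperplanes determined by $\theta$ and $j$, then $(\tau,\theta_{-j})$ is regular.}

The announcements are unchanged, so the other bidders give the same answers. Along these announcements, $j$ can meet only finitely many questions, which involve finitely many affine functions. Each function is either unaffected by additive perturbations or non-zero at all additive valuations outside a hyperplane. This gives stability. Two allocations that give $j$ the same bundle differ in welfare as they did at $\theta$. Two that give her different bundles tie only on a hyperplane.

\medskip
Now let $\theta$ and $\theta'$ be regular. We transform both into one profile by the moves of Claims 1 and 2. Fix distinct items $e$ and $e'$. A bidder wins whenever her value for $e'$ exceeds every value that any other bidder has for any bundle. Call such a value \emph{large}. Choose $\mu>0$ below every bidder's value for $\{e\}$ in $\theta$ and $\theta'$, and disjoint open intervals $I_1>I_2>\dots>I_n$ in $(0,\mu)$.

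\textit{First sweep.} Starting from $\theta$, we replace every bidder's valuation once. Bidder $k$ receives an additive valuation with a value for $e$ in $I_k$ and a large value for $e'$, chosen to keep the profile regular. At each step, some bidder whose valuation has not been replaced wins. Otherwise, giving $e$ to one of them would raise welfare. We treat that bidder next, so $\alpha$ is preserved. We do the same starting from $\theta'$. In both resulting profiles, all valuations are additive and the values for $e$ decrease with the bidder's index.

\textit{Second sweep.} For $k=1,\dots,n$ in turn, give bidder $k$ the same additive valuation $w_k$ in both profiles. Choose $w_k$ with a positive value for $e$ below $I_n$ and a value for $e'$ that is large in both profiles, avoiding the hyperplanes of both. Just before her turn, bidder $k$ has the highest value for $e$, so she wins. She also wins afterwards. Hence $\alpha(\theta)=\alpha(w_1,\dots,w_n)=\alpha(\theta')$.
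\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Earlier answers carry no information, so in the round in question each bidder $k$ faces a fixed partition $\mathcal P_k$ of $D$. Fix bidders $k\ne l$, a cell $A\in\mathcal P_k$, and the valuations of the remaining bidders. The next information set of $k$ reveals the cell of $\mathcal P_l$ that $l$ has chosen. By Lemma~\ref{lem:local}, this cell is locally constant at every valuation of $l$ whose payoff varies over $A$. Therefore:
\begin{quote}
$(*)$ A path-connected set of valuations of $l$, each with a payoff that varies over $A$, lies in a single cell of $\mathcal P_l$.
\end{quote}
Suppose that a cell of some $\mathcal P_i$ contains distinct $v$ and $v'$. We show that every partition has only one cell, which contradicts the choice of the round. Fix $j\neq i$ and distinct items $e$ and $e'$.

\medskip
\noindent\textit{Step 1. Some cell of $\mathcal P_j$ contains an open set of additive valuations.}

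There is a bundle $S\ne\varnothing$ with $v(O)-v(O\setminus S)\ne v'(O)-v'(O\setminus S)$. Let $\mu>0$ be below all marginal values of $v$ and $v'$. Give the third parties additive valuations with item values below $\mu$. Consider the additive valuations $\tau$ of $j$ whose item values exceed $v(O)$ and $v'(O)$ on $S$ and lie below $\mu$ elsewhere. Against $v$, such a type wins $S$ and earns $\tau(S)-v(O)+v(O\setminus S)$. The same formula holds for $v'$ and gives a different payoff. These types form an open convex set of additive valuations, and $(*)$ applies.

\medskip
\noindent\textit{Step 2. Some cell of $\mathcal P_i$ has the following property: for every $\mu>0$, it contains two additive valuations that differ only in their values for $e'$, both of which are below $\mu$.}

Take $w$ in the open set of Step 1, and give the third parties additive valuations with item values below those of $w$. Against $w$ or any nearby additive $\tilde w$, an additive valuation $u$ of $i$ earns $\sum_{o\in O}\max\{u(o)-\tilde w(o),0\}$. This varies with $\tilde w$ whenever $u(e)>w(e)$. By $(*)$, all additive $u$ with $u(e)>w(e)$ lie in one cell, whatever their values for $e'$.

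\medskip
\noindent\textit{Step 3. If a cell of $\mathcal P_k$ has the property in Step 2, then $\mathcal P_l=\{D\}$ for all $l\ne k$.}

Join any two valuations of $l$ by straight segments to a common additive valuation. This path lies in $D$, and all marginal values along it exceed some $\mu>0$. Take the two valuations of $k$ given by the property. Give the third parties additive valuations with item values below both of $k$'s values for $e'$. Along the path, $e'$ goes to $l$ in every efficient allocation, so $W(N)$ is the same for the two valuations of $k$. Without $l$, item $e'$ goes to $k$, so $W(N\setminus l)$ differs. By $(*)$, the path lies in a single cell.

\medskip
Steps 2 and 3 give $\mathcal P_l=\{D\}$ for all $l\ne i$. The cell $D$ of $\mathcal P_j$ then has the property in Step 2, so $\mathcal P_i=\{D\}$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comm}]
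Let $r=\lfloor m/2\rfloor$ and label the items $1,\dots,m$. Following \citet{GrSl}, group the bundles of size $r$ by the sum of their labels modulo $m$, and let $\mathcal K$ be the largest group. Then $|\mathcal K|\ge\binom mr/m$, and any two members share at most $r-2$ items. We may assume that $|\mathcal K|\geq3$.

For $F\subseteq\mathcal K$, let $\rho_F(S)=r-1$ if $S\in F$, and $\rho_F(S)=\min\{|S|,r\}$ otherwise. This is the rank function of a sparse paving matroid. Matroid rank functions are gross substitutes, and that class is closed under positive scaling and under adding additive functions \citep[see][]{PL}. So $v_F(S)=3\rho_F(S)+2|S|$ lies in the domain. Its marginal values are $2$ or $5$.

Fix three bidders $i,j,k$, and let any others value each item at $1$. For $T\in\mathcal K$, let $u_T$ be additive with value $1$ on the items in $T$ and $6$ on the rest. Call $T$ \emph{undecided} in $A\subseteq\Theta_i$ if $A$ contains some $v_F$ with $T\in F$ and some $v_{F'}$ with $T\notin F'$.

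\medskip
\noindent\textit{Claim. Let $\h$ be an information set of $i$, and suppose that at least three bundles are undecided in $\Theta_i(\h)$. Consider the profiles $(\theta_j,\theta_k)=(u_{T'},u_T)$ with $T\neq T'$ both undecided. Either all of them reach $\h$ or none does.}

Fix $\theta_k=u_T$. Let $\theta_j$ be additive with item values in $\{1,\dots,6\}$ and with value $6$ for some item of $T$. Without $j$, bidder $i$ with valuation $v_F$ receives exactly $T$, so $W(N\setminus j)=6(m-r)+v_F(T)$. With $j$, she receives a proper subset of $T$, so $W(N)$ does not depend on $F$. The payoff of $j$ thus takes two values over $\Theta_i(\h)$ that differ by $3$. By Lemma~\ref{lem:local}, $\h$ does not separate two such valuations of $j$ that differ by $1$ on a single item. These steps connect all of them, including every $u_{T'}$ with $T'\ne T$. So we may change $T'$ to any undecided bundle other than $T$. By symmetry, we may change $T$ to any undecided bundle other than $T'$. With three or more undecided bundles, these changes connect all the pairs. This proves the claim.

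\medskip
Start at $i$'s initial information set, and always choose an answer that contains at least half of the remaining valuations $v_F$. While more than four remain, at least three bundles are undecided. We maintain that all profiles in the claim reach the current information set. Suppose that more than four valuations remain after an answer $A$. A pair of distinct bundles undecided in $A$ gives a profile that reaches the current information set, and at which $j$'s payoff varies over $A$. So $i$ moves again, and by the claim all such pairs reach that next information set. Going from $2^{|\mathcal K|}$ valuations to at most four takes at least $|\mathcal K|-2$ binary questions. Any play that reaches the last information set contains all of them.
\end{proof}

\begingroup
\singlespacing
\endgroup

\end{document}
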